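\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\IS}{\mathbb S}
\newcommand{\IP}{\mathbb P}
\newcommand{\IG}{\mathbb G}
\newcommand{\IT}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\rs}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\nec}{\operatorname{nec}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}

\begin{document}

\title{Cardinalities of first-countable Lindel\"of scattered spaces}
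\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh, Brian and R\'ios-Herrej\'on asked whether every cardinal $\kappa\le\mathfrak c$ is the cardinality of a first-countable Lindel\"of scattered Hausdorff space, or FLS space. We show that this is independent of $\mathsf{ZFC}$. It is consistent with arbitrarily large $\mathfrak c$ that no FLS space has cardinality in $[\aleph_3,\mathfrak c)$, and that no separable one has cardinality in $[\aleph_2,\mathfrak c)$. In the other direction, we construct in $\mathsf{ZFC}$ a separable FLS space of cardinality $\aleph_1$. The result for separable spaces is therefore best possible.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the possible sizes of first-countable Lindel\"of scattered spaces, called \emph{FLS} spaces. All spaces are Hausdorff.

An FLS space has at most $\cc$ points by Arhangel'ski\u{\i}'s inequality \cite{Arh}, and a regular one is countable by a theorem of Gewand \cite{Gewand}. Banakh, Brian and R\'ios-Herrej\'on \cite{BBR} studied the non-regular case and proved the following.
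\begin{itemize}
\item There is a separable FLS space of cardinality $\cc$.
\item In the Cohen model there are separable FLS spaces of all cardinalities $\le\cc$.
\item Under Martin's Axiom, an uncountable \emph{submetrizable} FLS space has cardinality $\cc$.
\end{itemize}
Their main open problem on cardinalities \cite[Question 5.2]{BBR} asks whether every $\kappa\le\cc$ is the cardinality of an FLS space. We know of no later progress on it. Our main result is that the answer can be negative.

\begin{theorem}\label{t:gap}
Assume $\mathsf{GCH}$ and let $\lambda\ge\aleph_2$ be regular. There is a cardinal-preserving forcing extension in which $\cc=\lambda$ and
\begin{enumerate}
\item there is no separable FLS space $X$ with $\aleph_2\le|X|<\cc$;
\item there is no FLS space $X$ with $\aleph_3\le|X|<\cc$.
\end{enumerate}
\end{theorem}

The result on submetrizable spaces suggests that $\aleph_1$ could be omitted as well. It cannot.

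\begin{theorem}\label{t:aleph1}
There is, in \zfc, a separable FLS space of cardinality $\aleph_1$ and scattered height $\w$.
\end{theorem}

Combined with \cite{BBR}, these theorems give the following picture.
\begin{itemize}
\item The question above is independent of \zfc. Its answer is positive whenever $\cc\le\aleph_2$, and is consistently negative with $\cc=\aleph_4$.
\item Separable FLS spaces always exist in cardinalities $\le\aleph_1$ and $\cc$. It is consistent with arbitrarily large $\cc$ that they exist in no others.
\item Submetrizability cannot be dropped from the result on Martin's Axiom.
\end{itemize}
One case is left open. We do not know whether non-separable FLS spaces of cardinality $\aleph_2<\cc$ can also be excluded (Question~\ref{q:aleph2}).

Theorem~\ref{t:aleph1} rests on Moore's oscillation theorem \cite{Moore}. The forcing for Theorem~\ref{t:gap} combines three known techniques. Homogeneous sets are added by finite conditions, as for the open coloring axioms \cite{ARS,Tod}. They are drawn from systems of isomorphic conditions, as in Shelah's work on square bracket relations \cite{Sh88,Sh26}. The ccc iteration itself is added by countable approximations, as in Goldstern, Kellner, Shelah and Wohofsky \cite{GKSW}. We use no theorem from these five sources, and prove what we need about the forcing directly.

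Section~2 collects the combinatorial tools, and Section~3 proves Theorem~\ref{t:aleph1}. Section~4 defines the forcing and describes the homogeneous sets that it adds. Section~5 uses these sets to prove Theorem~\ref{t:gap}.

\section{Preliminaries}

\subsection{Conventions}
A space is scattered if and only if it has a well-ordering whose initial segments are open. Closed subspaces of FLS spaces are FLS. In a Lindel\"of space every set of size $\aleph_1$ has a \emph{complete accumulation point}, each neighborhood of which contains uncountably many points of the set. For a point $y$ of a first-countable space, $(U_k(y))_{k<\w}$ denotes a decreasing base of open neighborhoods of $y$.

In forcing, smaller conditions are stronger, and $P\lessdot P'$ means that $P$ is a complete suborder of $P'$.

\subsection{Moore's coloring}
We need the following case of \cite[Theorem 4.3]{Moore}.

\begin{theorem}[Moore]\label{t:Moore}
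There is a function $\osc:[\w_1]^2\to\w$ with the following property. Let $\mathcal A$ be an uncountable family of pairwise disjoint $k$-element subsets of $\w_1$, let $S\subseteq\w_1$ be uncountable, and let $n<\w$. Then there are $a\in\mathcal A$ and $\beta_0,\dots,\beta_{n-1}\in S$ above $\max a$ such that $\osc(\xi,\beta_m)=\osc(\xi,\beta_0)+m$ for all $\xi\in a$ and $m<n$.
\end{theorem}

The next consequence and its proof are also due to Moore. We write $a(i)$ for the $i$th element of $a$.

\begin{corollary}\label{c:Moore}
There is $c:[\w_1]^2\to2$ such that for all $\mathcal A,S$ as above and every $\chi\in2^k$, there are $a\in\mathcal A$ and $\beta\in S$ above $\max a$ with $c(a(i),\beta)=\chi(i)$ for all $i<k$.
\end{corollary}

\begin{proof}
Choose reals $\theta_\xi$ $(\xi<\w_1)$ which together with $1$ are rationally independent. Put $c(\xi,\beta)=0$ if the fractional part of $\osc(\xi,\beta)\theta_\xi$ is less than $\frac12$, and $c(\xi,\beta)=1$ otherwise. By Kronecker's theorem and compactness, each $a\in\mathcal A$ has an $n$ such that every translate of $\{(m\theta_{a(i)})_{i<k}:m<n\}$ in $(\mathbb R/\mathbb Z)^k$ meets every product of open half-circles. One $n$ works for uncountably many $a$. Apply Theorem~\ref{t:Moore} to these.
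\end{proof}

\subsection{Shadows}
Shadows let us code points by reals.

\begin{definition}
A \emph{shadow} on a space $X$ assigns to each $y\in X$ a decreasing sequence $\sigma(y)=(\sigma_k(y))_{k<\w}$ of nonempty subsets of $\w$ such that
\begin{itemize}
\item[(S1)] if $y\ne z$, then $\sigma_k(y)\cap\sigma_k(z)=\emptyset$ for some $k$;
\item[(S2)] for all $y$ and $k$, the set $\{z:\exists l\ \sigma_l(z)\subseteq\sigma_k(y)\}$ is a neighborhood of $y$.
\end{itemize}
\end{definition}

A family of sets is \emph{linked} if any two of its members intersect.

\begin{lemma}\label{l:shadow}
Let $X$ be first-countable and $D\subseteq X$. If $\{U_k(y):y\in D,\ k<\w\}$ is a union of linked families $\mathcal L_n$ $(n<\w)$, then $\overline D$ has a shadow. In particular, this holds if $D$ is countable.
\end{lemma}

\begin{proof}
For $y\in\overline D$ let $\sigma_k(y)$ be the set of $n$ such that $U_k(y)$ includes a member of $\mathcal L_n$. It is nonempty because $U_k(y)$ meets $D$. Disjoint open sets cannot both include members of the same $\mathcal L_n$, which gives (S1). Each $z\in U_k(y)$ has $U_l(z)\subseteq U_k(y)$ for some $l$, which gives (S2).
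\end{proof}

\subsection{Thin trees and schemes}
Let $\IT=(\w\times2)^{<\w}$ and $\N=(\w\times2)^\w$. The nodes $s\cat(m,0)$ and $s\cat(m,1)$ are \emph{siblings}. For $y\in\N$, the \emph{bit} of $y$ at level $n$ is the second coordinate of $y(n)$. A \emph{thin tree} is a finite nonempty subtree of $\IT$ in which all leaves have the same length and any two distinct immediate successors of a node are siblings.

Let $B$ be a countable atomless poset with a largest element. A \emph{scheme} on $B$ is a family $(b_s)_{s\in\IT}$, dense in $B$, such that $b_\emptyset$ is the largest element and $(b_{s\cat e})_{e\in\w\times2}$ is a maximal antichain below $b_s$ for each $s$. A generic filter $g\subseteq B$ determines its \emph{branch} $y\in\N$ by $b_{y\rs n}\in g$. The filter is generic over a model containing the scheme if and only if its branch is Cohen over that model.

A decreasing sequence $E=(E_n)_{n<\w}$ of binary relations on $B$ is \emph{rich} if each $E_n$ is preserved under strengthening either argument, and for all $b$ and $n$ there are $b_0,b_1\le b$ with $E_n(b_0,b_1)$.

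\begin{lemma}\label{l:scheme}
If $E$ is rich, there is a scheme with $E_{|s|}(b_{s\cat(m,0)},b_{s\cat(m,1)})$ for all $s$ and $m$.
\end{lemma}

\begin{proof}
Enumerate $B$ as $\{d_n:n<\w\}$, and suppose that $b_s$ is given with $|s|=n$. Below every condition there is an $E_n$-pair of incompatible conditions, each of which extends $d_n$ or is incompatible with it. Choose infinitely many such pairs whose entries form a maximal antichain below $b_s$, and use them as the successors of $b_s$.
\end{proof}

\section{An FLS space of cardinality $\aleph_1$}

Let $\Lambda$ be the set of infinite countable limit ordinals. Choose distinct $r_\beta\in2^\w$ $(\beta\in\Lambda)$, none of them eventually zero. With $c$ as in Corollary~\ref{c:Moore}, define $e_\beta:\beta\to2$ by $e_\beta\rs\w=r_\beta$ and $e_\beta(\xi)=c(\xi,\beta)$ for $\w\le\xi<\beta$. For $\alpha\in\Lambda$, $n<\w$ and finite $F\subseteq\alpha$, consider the finite function
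$$\pi(\alpha,n,F)=e_\alpha\rs F\cup\{(\alpha+i,0):i<n\}\cup\{(\alpha+n,1)\}.$$
Note that $\pi(\alpha,n,F)\subseteq e_\beta$ implies $\alpha<\beta$.

\begin{lemma}\label{l:pattern}
Let $n<\w$, let $S\subseteq\Lambda$ be uncountable, and let $F_\alpha\subseteq\alpha$ be finite for $\alpha\in S$. Then $\pi(\alpha,n,F_\alpha)\subseteq e_\beta$ for some $\alpha,\beta\in S$.
\end{lemma}

\begin{proof}
Write $\pi_\alpha=\pi(\alpha,n,F_\alpha)$. Shrinking $S$, we may assume that the domains of the $\pi_\alpha$ form a $\Delta$-system with root $R$, that $F_\alpha\cap\w\subseteq R\subseteq F_\alpha$, and that $\pi_\alpha\rs R$ is constant. We may also assume that the sets $a_\alpha=\dom\pi_\alpha\setminus R$ have the same size $k$ and that $\chi(i)=\pi_\alpha(a_\alpha(i))$ does not depend on $\alpha$. Corollary~\ref{c:Moore} gives $\alpha,\beta\in S$ with $\pi_\alpha\rs a_\alpha\subseteq e_\beta$. Also $e_\beta\rs R=\pi_\beta\rs R=\pi_\alpha\rs R$.
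\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:aleph1}]
The cube $2^{\w_1}$ is separable, so it has a countable dense set $D$ all of whose members are eventually zero on $\w$. Let $X=D\cup(\Lambda\times\w)$. The points of $D$ are isolated, and the basic neighborhoods of $(\alpha,n)$ are
$$U(\alpha,n,F)=\{(\alpha,n)\}\cup\{(\beta,m):m<n,\ \pi\subseteq e_\beta\}\cup\{d\in D:\pi\subseteq d\},$$
where $F\subseteq\alpha$ is finite and $\pi=\pi(\alpha,n,F)$. If $m<n$ and $\pi\subseteq e_\beta$, then $U(\beta,m,\dom\pi)\subseteq U(\alpha,n,F)$. So these sets are open. The space is first-countable, and $D$ is dense in it.

If $r_\alpha(k)\ne r_\beta(k)$, then $U(\alpha,n,\{k\})$ and $U(\beta,m,\{k\})$ are disjoint. In the same way $(\alpha,n)$ is separated from each $d\in D$. For $n\ne m$ the functions $\pi(\alpha,n,\emptyset)$ and $\pi(\alpha,m,\emptyset)$ are incompatible, so $U(\alpha,n,\emptyset)$ and $U(\alpha,m,\emptyset)$ are disjoint. Hence $X$ is Hausdorff.

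Each layer $\Lambda\times\{n\}$ is discrete and each $D\cup(\Lambda\times n)$ is open, so $X$ is scattered of height at most $\w$. Fix $n$. All but countably many $\alpha$ have the property that $\{\beta:\pi(\alpha,n,F)\subseteq e_\beta\}$ is uncountable for every $F$. Otherwise we could choose an increasing $\w_1$-sequence of exceptions, each outside the countable sets belonging to the earlier ones, contrary to Lemma~\ref{l:pattern}. By induction on $n$, all but countably many points of $\Lambda\times\{n\}$ lie in the $(n+1)$st derivative of $X$. So the height is $\w$.

Finally, let $\mathcal U$ be an open cover and fix $n$. Choose $F_\alpha$ so that $U(\alpha,n+1,F_\alpha)$ is included in a member of $\mathcal U$. If no countable subfamily of $\mathcal U$ covers $\Lambda\times\{n\}$, there is an increasing sequence $(\alpha_\xi)_{\xi<\w_1}$ with $(\alpha_\eta,n)\notin U(\alpha_\xi,n+1,F_{\alpha_\xi})$ for $\xi<\eta$. This contradicts Lemma~\ref{l:pattern}. So $D$ and all the layers are covered by countably many members of $\mathcal U$.
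\end{proof}

\section{The forcing}

From now on the ground model $V$ satisfies $\mathsf{GCH}$, and $\lambda\ge\aleph_2$ is regular.

\subsection{Countable approximations to an iteration}
By recursion on $\alpha\le\lambda$ we define a poset $\IS_\alpha$ and a countable poset $P_q$ for each $q\in\IS_\alpha$. The generic filter on $P_q$ is denoted by $G_q$. For $\alpha<\lambda$ we also choose a \emph{task}
$$(q^\alpha_\xi,\dot y^\alpha_\xi)_{\xi<\w_1},$$
where $q^\alpha_\xi\in\IS_\alpha$ and $\dot y^\alpha_\xi$ is a nice $P_{q^\alpha_\xi}$-name for an element of $\N\cup\{*\}$. Here $*$ is a dummy value. Since $\lambda^{\aleph_1}=\lambda$, we can arrange that every such sequence is the task at unboundedly many $\alpha<\lambda$.

\begin{definition}\label{d:forcing}
A condition $q\in\IS_\alpha$ is a function with countable domain included in $\alpha$ such that, for $\gamma\in\dom q$, we have $q\rs\gamma\in\IS_\gamma$, the set $q(\gamma)\subseteq\w_1$ is countable, and $q\rs\gamma\le q^\gamma_\xi$ for all $\xi\in q(\gamma)$.

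The poset $P_q$ consists of the finite functions $p$ with $\dom p\subseteq\dom q$ whose values are pairs $p(\gamma)=(T,w)$, where $T$ is a thin tree and $w\subseteq q(\gamma)$ is finite. We require that there be distinct leaves $s_\xi$ of $T$ $(\xi\in w)$ such that $p\rs\gamma$ extends a condition of $P_{q^\gamma_\xi}$ forcing $s_\xi\subseteq\dot y^\gamma_\xi$. We put $p'\le p$ if $\dom p\subseteq\dom p'$ and, at each $\gamma\in\dom p$, the tree of $p'$ end-extends the tree of $p$ and the finite set of $p'$ includes that of $p$.

Finally, $q'\le q$ if $\dom q\subseteq\dom q'$ and, for each $\gamma\in\dom q$, we have $q'\rs\gamma\le q\rs\gamma$, $q(\gamma)\subseteq q'(\gamma)$, and
\begin{itemize}
\item[$(\dagger)$] for distinct $\xi_1,\dots,\xi_k\in q'(\gamma)\setminus q(\gamma)$, the poset $P_{q'\rs\gamma}$ forces that $(\dot y^\gamma_{\xi_1},\dots,\dot y^\gamma_{\xi_k})$ is Cohen over $V[G_{q\rs\gamma}]$, unless one of its entries is $*$.
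\end{itemize}
\end{definition}

Put $\IS=\IS_\lambda$. The poset $P_q$ is a dense part of a finite support iteration along $\dom q$. Its iterand $Q^q_\gamma$ consists of the pairs $(T,w)$ such that the branches $y^\gamma_\xi$ $(\xi\in w)$ pass through distinct leaves of $T$.

Suppose that $q,q'\in\IS$ and that $q'$ includes $q$ coordinatewise. A condition $p\in P_{q'}$ can be \emph{pruned} to a condition of $P_q$ by restricting it to $\dom q$ and intersecting each finite set with $q(\gamma)$. The pruned condition still extends every member of $P_q$ that $p$ extends. In particular, compatibility is the same in $P_q$ and in $P_{q'}$.

A set $A\subseteq\lambda$ is \emph{closed for $q$} if $\dom q^\gamma_\xi\subseteq A$ whenever $\gamma\in A\cap\dom q$ and $\xi\in q(\gamma)$. It is \emph{closed} if $\dom q^\gamma_\xi\subseteq A$ for all $\gamma\in A$ and $\xi<\w_1$.

\begin{lemma}\label{l:basic}
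\begin{enumerate}
\item The order of $\IS$ is transitive, and $q'\le q$ implies $P_q\lessdot P_{q'}$.
\item The coordinatewise union $q$ of a decreasing sequence $(q_n)_{n<\w}$ is a lower bound for it, and $P_q=\bigcup_nP_{q_n}$.
\item If $A$ is closed for $q$, then $q\rs A\in\IS$ and $q\le q\rs A$. If also $q\le q'$, then $q\rs A\le q'\rs A$.
\item Let $q,u\in\IS$ and $A=\dom q\cap\dom u$. Suppose that $q\rs A\in\IS$ and $u\le q\rs A$. Then $v=u\cup q\rs(\lambda\setminus A)$ is a common extension of $u$ and $q$. The conditions of $P_v$ are the functions $c\cup b\rs(\lambda\setminus A)$ with $c\in P_u$, $b\in P_q$ and $c\le b\rs A$. Moreover, $P_v$ forces that $G_q$ is generic over $V[G_u]$ for the poset $\{b\in P_q:b\rs A\in G_{q\rs A}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the four statements together for $\IS_\alpha$, by induction on $\alpha$. This also justifies the use of $V[G_{q\rs\gamma}]$ in $(\dagger)$.

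(1) Let $q''\le q'\le q$. A tuple that is new for $q$ at $\gamma$ splits into a part from $q'(\gamma)$ and a part outside $q'(\gamma)$. The first part is Cohen over $V[G_{q\rs\gamma}]$. The second is Cohen over $V[G_{q'\rs\gamma}]$, which contains the first. This gives transitivity.

Complete embeddings persist at limit stages because supports are finite. At a successor stage $\gamma+1$ with $\gamma\in\dom q$, work in $V[G_{q'\rs\gamma}]$ and put $W=V[G_{q\rs\gamma}]$. We must show that a maximal antichain $\mathcal A\in W$ of $Q^q_\gamma$ remains maximal in $Q^{q'}_\gamma$.

Let $(T,w)\in Q^{q'}_\gamma$ and $w\setminus q(\gamma)=\{\xi_1,\dots,\xi_k\}$, and let $t_i$ be the leaf of $T$ on $y^\gamma_{\xi_i}$. Call a tuple of nodes $s_i\supseteq t_i$ \emph{good} if some $(T',w')\in Q^q_\gamma$ extends both $(T,w\cap q(\gamma))$ and a member of $\mathcal A$, and the $s_i$ are leaves of $T'$ lying on no $y^\gamma_\xi$ with $\xi\in w'$. The set of good tuples belongs to $W$.

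Every tuple of nodes $s_i\supseteq t_i$ extends to a good one. First extend $(T,w\cap q(\gamma))$ so that its tree contains the $s_i$. Then extend it below a member of $\mathcal A$, and follow each $s_i$ to a leaf. Finally add one more level. If the chosen leaf lies on some $y^\gamma_\xi$ with $\xi$ in the finite set, continue by the sibling of the next node of $y^\gamma_\xi$.

By $(\dagger)$, the branches $y^\gamma_{\xi_i}$ extend a good tuple. Then $(T',w'\cup\{\xi_1,\dots,\xi_k\})$ extends both $(T,w)$ and a member of $\mathcal A$.

(2) Each instance of $(\dagger)$ involves finitely many indices. So it holds in some $P_{q_m\rs\gamma}$, and this is a complete suborder of $P_{q\rs\gamma}$ by induction.

(3) If $\gamma\in A\cap\dom q$ and $\xi\in q(\gamma)$, then $q\rs(A\cap\gamma)\le q^\gamma_\xi\rs A=q^\gamma_\xi$ by induction. So $q\rs A\in\IS$, and clearly $q\le q\rs A$. The instances of $(\dagger)$ needed for $q\rs A\le q'\rs A$ are forced by $P_{q\rs\gamma}$. They concern only its complete suborder $P_{q\rs(A\cap\gamma)}$, which therefore forces them.

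(4) By induction, $v\rs\gamma$ extends $u\rs\gamma$ and $q\rs\gamma$ for each $\gamma<\alpha$. Hence $v\in\IS$ and $v\le u$. The description of $P_v$ follows by pruning. It shows that $P_v$ is dense in the iteration of $P_u$ with the stated poset, which gives the last assertion.

It remains to check $(\dagger)$ for $v\le q$ at $\gamma\in A$. A new tuple belongs to $V[G_{u\rs\gamma}]$ and is Cohen over $W=V[G_{q\rs(A\cap\gamma)}]$. By induction, $G_{q\rs\gamma}$ is generic over $V[G_{u\rs\gamma}]$ for a poset in $W$. By the product lemma, the tuple is Cohen over $W[G_{q\rs\gamma}]$.
\end{proof}

Our forcing is
$$\IP=\{(q,p):q\in\IS,\ p\in P_q\},$$
ordered coordinatewise. The \emph{domain} of $(q,p)$ is $\dom q$. For closed $A$, let $\IP_A$ consist of the conditions with domain included in $A$. Every $\alpha\le\lambda$ is closed.

Given a generic $\IG\subseteq\IP$, let $H$ and $G$ be the sets of its first and second coordinates, and let $\IG_A=\IG\cap\IP_A$. For $q\in H$, the filter $G_q=G\cap P_q$ is $P_q$-generic by Lemma~\ref{l:basic}(1).

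\begin{lemma}\label{l:P}
Let $A$ be closed.
\begin{enumerate}
\item If $r\in\IP$, $s\in\IP_A$ and $s\le r\rs A$, then $s\cup r\rs(\lambda\setminus A)$ extends both $r$ and $s$. Hence $\IP_A\lessdot\IP$.
\item Conditions that agree on the intersection of their domains are compatible. Hence $\IP$ has the $\aleph_2$-cc.
\item Let $D_n\subseteq\IP_A$ $(n<\w)$ be dense open. Every $q_0\in\IS$ with domain included in $A$ has an extension $q$ such that each set $\{p\in P_q:(q,p)\in D_n\}$ is dense in $P_q$. Hence every countable subset of $V$ in $V[\IG_A]$ belongs to $V[G_q]$ for some $q\in H$ with $\dom q\subseteq A$.
\item $\IP$ preserves cardinals and forces $\cc=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) follow from Lemma~\ref{l:basic}(3) and (4). In (2), the intersection of the domains is closed for both conditions. The chain condition then follows from $\mathsf{CH}$ and the $\Delta$-system lemma, since each coordinate has only $\aleph_1$ possible values.

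For (3), build a decreasing sequence $(q_i)_{i<\w}$ such that for every $n$ and every $p\in\bigcup_iP_{q_i}$ there are $j$ and $p'\le p$ with $(q_j,p')\in D_n$. Its union is as required.

As each $P_q$ is countable, (3) shows that countable subsets of $V$ are covered by countable sets in $V$. With (2), this preserves all cardinals. The generic tree at $\alpha$ is not in $V[\IG_\alpha]$, since a tree can always be end-extended in more than one way. So $\cc\ge\lambda$, and counting names gives equality.
\end{proof}

\subsection{Twins}
By a \emph{suitable model} we mean an elementary submodel $M$ of some large $H(\chi)$ that contains the construction above and satisfies $M^\w\subseteq M$ and $\w_1\subseteq M$. Then $M\cap\lambda$ is closed and $\IP\cap M=\IP_{M\cap\lambda}$. We write $r\rs M$ for $r\rs(M\cap\lambda)$.

Fix a suitable $M$ and a condition $(q,p)$ with $\dom q\not\subseteq M$. Put $\rho=q\rs M$. In $V[G_\rho]$, assuming $p\rs M\in G_\rho$, define
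$$B_q=\{b\in P_q:b\rs\dom\rho\in G_\rho\},\qquad B=\{b\in B_q:b\le p\}.$$
The poset $B$ is countable. It is atomless because the tree at a coordinate outside $M$ can be end-extended in more than one way.

A \emph{twin} of $(q,p)$ is a condition $(q',p')$ with $q'\rs\dom\rho=\rho$, together with an isomorphism $\pi:P_q\to P_{q'}$ such that $\pi(p)=p'$, $\pi$ is the identity on $P_\rho$, and $\pi(b)\rs\dom\rho=b\rs\dom\rho$ for all $b$. The isomorphism also acts on names.

\begin{lemma}\label{l:twins}
Suppose that a statement $\varphi$ with parameters in $M$ holds of $(q,p)$, finitely many nice $P_q$-names for reals, and ordinals $\tau^0,\dots,\tau^k\notin M$. Then there are twins $(q_\xi,p_\xi,\pi_\xi)$ and ordinals $\tau^j_\xi$, for $\xi<\w_1$, such that
\begin{itemize}
\item $\varphi$ holds of $(q_\xi,p_\xi)$, the images of the names under $\pi_\xi$, and the ordinals $\tau^j_\xi$;
\item the sets $\dom q_\xi\setminus\dom\rho$ are pairwise disjoint;
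\item each sequence $(\tau^j_\xi)_{\xi<\w_1}$ is strictly increasing.
\end{itemize}
\end{lemma}

\begin{proof}
The isomorphism type over $P_\rho$ of $P_q$, with its restriction map, $p$ and the names, is coded by a countable object of $M$. Let $C\subseteq M$ be a countable set of ordinals, so $C\in M$. The given data witness that some twin and some ordinals satisfy $\varphi$, with the new coordinates and the ordinals all outside $C$. By elementarity there are such witnesses in $M$. Repeat this $\w_1$ times. Then pass to an uncountable subsequence on which each of the injective sequences $(\tau^j_\xi)$ is increasing.
\end{proof}

\subsection{Homogeneous sets of twins}
Fix twins as in Lemma~\ref{l:twins}, and a $P_\rho$-name that $p\rs M$ forces to be a scheme $(b_s)$ on $B$. If $(q_\xi,p_\xi)\in\IG$, then $g_\xi=B\cap\pi_\xi^{-1}[G_{q_\xi}]$ is $B$-generic over $V[G_\rho]$. Let $y_\xi$ be its branch. We say that $\eta$ \emph{leaves $\xi$ at level $m$} if $y_\eta\rs(m+1)$ and $y_\xi\rs(m+1)$ are siblings.

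\begin{lemma}\label{l:homog}
For every $\beta<\lambda$ there is $\alpha\in[\beta,\lambda)$ such that all the twins lie in $\IP_\alpha$, and $(\rho,p\rs M)$ forces the existence of an uncountable $I\subseteq\w_1$ with the following properties.
\begin{enumerate}
\item $(q_\xi,p_\xi)\in\IG$ for all $\xi\in I$.
\item For $\xi\in I$, $n<\w$ and $j<2$, uncountably many $\eta\in I$ leave $\xi$ at a level $\ge n$ at which the bit of $y_\xi$ is $j$.
\item For every real $z\in V[\IG_\alpha]$, all but countably many $g_\eta$ $(\eta\in I)$ are generic over $V[G_\rho][z]$.
\item For every $f:\w_1\to\w$ in $V[\IG_\alpha]$ there is a finite $w\subseteq I$ such that each $\eta\in I\setminus w$ leaves some $\xi\in w$ at a level $\ge f(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dot y_\xi$ be the $P_{q_\xi}$-name for $y_\xi$ if $p_\xi$ is in the generic filter, and for $*$ otherwise. Choose $\alpha\ge\beta$ whose task is $(q_\xi,\dot y_\xi)_{\xi<\w_1}$. Let $I$ be the union of the sets $w$ for which $(T,w)$ is the value at $\alpha$ of a member of $G$.

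Property (1) follows from Definition~\ref{d:forcing}. Any two members of $I$ pass through distinct leaves of one thin tree, so each leaves the other at some level. For (3), choose $u\in H$ with $u\le\rho$, $\alpha\in\dom u$ and $z\in V[G_{u\rs\alpha}]$. By $(\dagger)$, the branch $y_\eta$ is Cohen over $V[G_{u\rs\alpha}]$ for all $\eta\in I\setminus u(\alpha)$.

For the other properties we need to add new members to $I$.

\begin{claim}\label{cl:add}
Let $(u,c)\le(\rho,p\rs M)$ with $\alpha\in\dom c$, and let $s\in\IT$. For all but countably many $\eta$ there is $(u',c')\le(u,c)$ such that $\eta\in u'(\alpha)\setminus u(\alpha)$, $c'(\alpha)=c(\alpha)$, and $c'\rs\alpha$ extends a condition of $P_{q_\eta}$ forcing $s\subseteq\dot y_\eta$.
\end{claim}

Extend $c$ below $\alpha$ so that it extends a condition of $P_\rho$ forcing $b_s=b$ for some $b\in P_q$, and so that $c\le b\rs\dom\rho$. Take any $\eta\notin u(\alpha)$ with $\dom q_\eta\cap\dom u=\dom\rho$. By Lemma~\ref{l:basic}(4) we can amalgamate $(u,c)$ with $(q_\eta,\pi_\eta(b))$, obtaining $(v,c')$. Let $u'$ be $v$ with $\eta$ added to $v(\alpha)$.

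By Lemma~\ref{l:basic}(4) again, $P_{v\rs\alpha}$ forces that $\dot y_\eta$ is either $*$ or Cohen over $V[G_{u\rs\alpha}]$. This is the only nontrivial instance of $(\dagger)$ for $u'\le u$. By induction on $\gamma$, it follows that $u'\rs\gamma$ is a condition extending $u\rs\gamma$. This proves the claim.

To prove (4), start with any condition below $(\rho,p\rs M)$, with value $(T,w)$ at $\alpha$. Using the claim, enlarge $w$ until every leaf of $T$ lies on some $y_\xi$ with $\xi\in w$. By Lemma~\ref{l:P}(1), we may extend the condition below $\alpha$ so as to decide $f\rs w$ and each $y_\xi\rs n$ $(\xi\in w)$, where $n$ exceeds the height of $T$ and all values of $f\rs w$. Replace $T$ by the tree generated by these nodes $y_\xi\rs n$. The resulting condition forces that $w$ is as required. In particular $I\ne\emptyset$.

To prove (2), start with a condition whose value at $\alpha$ is $(T,w)$, with $\xi\in w$. The branch $y_\xi$ is Cohen over $V[G_\rho]$. So we can extend the condition below $\alpha$ to decide a level $m$, above $n$ and the height of $T$, at which $y_\xi$ has bit $j$. We can also decide $y_\zeta\rs(m+1)$ for all $\zeta\in w$. Apply the claim to the sibling of $y_\xi\rs(m+1)$, with $\eta$ as large as we like. Extend $T$ to contain all these nodes, and add $\eta$ to $w$. By density, (2) holds, and so $I$ is uncountable.
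\end{proof}

\section{FLS spaces in the extension}

\subsection{A separation property}
Our first application concerns only reals.

\begin{proposition}\label{p:sep}
The following holds in $V[\IG]$. Let $a_\nu\subseteq\w$ for $\nu<\w_2$, and let $\mathcal C$ be a family of fewer than $\lambda$ subsets of $\w$, each meeting every $a_\nu$. Then there is an uncountable $J\subseteq\w_2$ such that each $c\in\mathcal C$ has a finite subset meeting every $a_\nu$ with $\nu\in J$.
\end{proposition}

\begin{proof}
Suppose that $r_0$ forces a counterexample, with $\mathcal C\in V[\IG_\beta]$ and $\beta<\lambda$. Take a suitable $M$ of size $\aleph_1$ containing $r_0$ and the names, and take $\delta\in\w_2\setminus M$. Choose $(q,p)\le r_0$, with $\dom q\not\subseteq M$, forcing that $a_\delta$ is the value of a $P_q$-name $\dot a$. Take twins, with ordinals $\delta_\xi<\w_2$, and any scheme.

Work below $(\rho,p\rs M)$, which extends $r_0$, and let $I$ be given by Lemma~\ref{l:homog}. For $c\in\mathcal C$, let $f(\xi)$ be the least $n$ such that $b_{y_\xi\rs n}$ forces some particular element of $c$ into $\dot a$, and let $f(\xi)=0$ if there is none. Such an $n$ exists for each $\xi\in I$. Lemma~\ref{l:homog}(4) now gives a finite subset of $c$ meeting every $a_{\delta_\eta}$ with $\eta\in I$. So $J=\{\delta_\eta:\eta\in I\}$ contradicts the choice of $r_0$.
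\end{proof}

\subsection{Spaces with a shadow}

\begin{theorem}\label{t:shadow}
In $V[\IG]$, no FLS space $X$ with $\aleph_2\le|X|<\lambda$ has a shadow.
\end{theorem}

The plan is to make a homogeneous set of points converge, at each of its members, to one point from each of the two sides given by the bits. The Lindel\"of property supplies these two limits, one after the other. The Hausdorff property then leaves no room for further limits, and this contradicts scatteredness.

Suppose that $r_0$ forces that $X$ is a counterexample with shadow $\sigma$. We may assume that the underlying set of $X$ is a fixed ordinal $\theta<\lambda$, that its initial segments are open, and that $\sigma\in V[\IG_\beta]$ for a fixed $\beta<\lambda$. Fix a suitable $M$ of size $\aleph_1$ containing $r_0$ and the names, and fix $\delta\in\theta\setminus M$.

Let $i\le2$. Consider a condition $(q,p)$ as in Section~4.2, together with $P_q$-names $\dot x$ and $\dot t^j$ $(j<i)$ for decreasing sequences of nonempty subsets of $\w$. We make some definitions in $V[G_\rho]$, where forcing refers to $B_q$. For $b\in B_q$ and a name $\dot z$ for a subset of $\w$, let
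$$\pos(b,\dot z)=\{m:b\not\Vdash m\notin\dot z\},\qquad\nec(b,\dot z)=\{m:b\Vdash m\in\dot z\}.$$
For $a\subseteq\w$ in any extension, write $b\sqsubseteq a$ if $\pos(b,\dot x_l)\subseteq a$ for some $l$. This relation is preserved under strengthening $b$ and enlarging $a$. We shall use three facts about it.
\begin{itemize}
\item[(a)] If $b\sqsubseteq a$ and $b\sqsubseteq a'$, then $a\cap a'\ne\emptyset$.
\item[(b)] If $g$ is generic, $b\in g$ and $b\sqsubseteq a$, then $\dot x_l[g]\subseteq a$ for some $l$.
\item[(c)] If $g$ is generic over $V[G_\rho][a]$ and $\dot x_l[g]\subseteq a$, then $b\sqsubseteq a$ for some $b\in g$.
\end{itemize}
Define
$$E^i_n(b_0,b_1)\iff b_{1-j}\sqsubseteq\nec(b_j,\dot t^j_n)\ \text{ for all }j<i.$$
Thus $E^0_n$ always holds. Each $E^i_n$ is preserved under strengthening, and these relations decrease with $n$.

For $i<2$, a point $y\in X$ is \emph{attached} to a filter $g\subseteq B$ if for all $b\in g$ and all $n$ there are $b_0,b_1\in B$ such that
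$$b_i\in g,\qquad b_{1-i}\le b,\qquad E^i_n(b_0,b_1),\qquad b_{1-i}\sqsubseteq\sigma_n(y).$$

\begin{lemma}\label{l:core}
Let $i\le2$ and $\tau^j\in\theta\setminus M$ for $j<i$. There are no condition $(q,p)\le r_0$ with $\dom q\not\subseteq M$ and names as above such that
\begin{itemize}
\item $p\rs M$ forces that $E^i$ is rich on $B$;
\item $(q,p)$ forces that $\dot x=\sigma(\delta)$ and $\dot t^j=\sigma(\tau^j)$ for $j<i$;
\item if $i<2$, then $(q,p)$ forces that no point of $X$ is attached to $G\cap B$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose otherwise. The last two statements refer to $M$ only through $\rho\in M$. So Lemma~\ref{l:twins} gives twins satisfying them, with strictly increasing sequences $(\delta_\xi)$ and $(\tau^j_\xi)$ in $\theta$. Take a scheme for $E^i$ from Lemma~\ref{l:scheme}. Work in an extension containing $(\rho,p\rs M)\le r_0$, with $\alpha$ and $I$ as in Lemma~\ref{l:homog}. For $\xi\in I$ we have $\dot x[g_\xi]=\sigma(\delta_\xi)$ and $\dot t^j[g_\xi]=\sigma(\tau^j_\xi)$. If $i<2$, no point is attached to $g_\xi$.

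Let $F$ be the set of $y\in X$ such that, for every $n$, uncountably many $\eta\in I$ satisfy $\sigma_l(\delta_\eta)\subseteq\sigma_n(y)$ for some $l$. By (S2), $F$ is closed and contains every complete accumulation point of $\{\delta_\eta:\eta\in I\}$. So $F$ is nonempty and Lindel\"of. We shall prove that
\begin{equation}\label{e:F}
F=\{\tau^j_\xi:\xi\in I,\ j<i\}.
\end{equation}
This is a contradiction. For $i=0$ the right side is empty. For $i>0$ it is a union of one or two increasing $\w_1$-sequences, so its cover by proper initial segments has no countable subcover.

Let $c_{\xi,m}=b_s$, where $s$ is the sibling of $y_\xi\rs(m+1)$. If $\eta$ leaves $\xi$ at level $m$, then $c_{\xi,m}\in g_\eta$. By the choice of the scheme,
\begin{equation}\label{e:side}
c_{\xi,m}\sqsubseteq\sigma_m(\tau^j_\xi)\quad\text{if the bit of $y_\xi$ at level $m$ is $j<i$.}
\end{equation}
Together with (b) and Lemma~\ref{l:homog}(2), this gives $\tau^j_\xi\in F$.

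Conversely, suppose that $y$ is not in the right side of \eqref{e:F}. Call $n$ \emph{safe} for $\xi$ if, for all $m\ge n$, no $b\le c_{\xi,m}$ satisfies $b\sqsubseteq\sigma_n(y)$. We show that every $\xi\in I$ has a safe $n$.

First consider the levels at which the bit of $y_\xi$ is some $j<i$. By \eqref{e:side} and (a), they are handled by any $n$ with $\sigma_n(y)\cap\sigma_n(\tau^j_\xi)=\emptyset$. Other levels occur only if $i<2$. In that case let $b\in g_\xi$ and $n_0$ witness that $y$ is not attached to $g_\xi$. For large $m$ we have $c_{\xi,m}\le b_{y_\xi\rs m}\le b$. Suppose that the bit at such a level $m\ge n_0$ is at least $i$, and let $b'\le c_{\xi,m}$. The pair with $b_{y_\xi\rs(m+1)}$ in position $i$ and $b'$ in position $1-i$ satisfies $E^i_{n_0}$. This is trivial for $i=0$, and follows from the choice of the scheme for $i=1$. Hence $b'\not\sqsubseteq\sigma_{n_0}(y)$. So all large $n$ are safe for $\xi$.

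Let $f(\xi)$ be the least safe $n$, or $0$ if this is undefined. Since $\sigma(y)\in V[\IG_\alpha]$, we have $f\in V[\IG_\alpha]$. Take $w$ as in Lemma~\ref{l:homog}(4), and put $n=\max f[w]$. For $\eta\in I\setminus w$, the filter $g_\eta$ contains some $c_{\xi,m}$ with $\xi\in w$ and $m\ge f(\xi)$. So no $b\in g_\eta$ satisfies $b\sqsubseteq\sigma_n(y)$. By (c) and Lemma~\ref{l:homog}(3), only countably many $\eta\in I$ have $\sigma_l(\delta_\eta)\subseteq\sigma_n(y)$ for some $l$. Thus $y\notin F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shadow}]
Work in $V[\IG]$ with $r_0\in\IG$. By Lemma~\ref{l:P}(3), each $\sigma(y)$ is the value of a $P_q$-name for some $q\in H$. Fix such a name $\dot x$ for $\sigma(\delta)$. The posets $B_q$ $(q\in H)$ form a directed system. Let $R\supseteq G$ be its union.

The sets $\pos(b,\dot z)$ and $\nec(b,\dot z)$ do not depend on the $q\in H$ in which they are computed. Indeed, let $q'\le q$. The members of $B_q$ that decide ``$m\in\dot z$'' in $P_q$ are predense in both $B_q$ and $B_{q'}$. By pruning, compatibility is the same in these two posets. So $\sqsubseteq$ and $E^i_n$ are well defined on $R$.

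We prove the following statement by induction on $i\le2$.
\begin{itemize}
\item[$(*_i)$] There are $\tau^j\in X\setminus M$, with names $\dot t^j$ for $\sigma(\tau^j)$ $(j<i)$, such that for all $b\in G$ and all $n$ there is an $E^i_n$-pair in $R$ below $b$.
\end{itemize}
The case $i=0$ is trivial.

\begin{claim}\label{cl:rich}
Assume $(*_i)$. Every member of $\IG$ has an extension $(q,p)\in\IG$ with $\dom q\not\subseteq M$ such that $p\rs M$ forces that $E^i$ is rich on $B$.
\end{claim}

We work below a $q_0\in H$ to which all the names belong. Call $q$ \emph{full} if $(q,\emptyset)$ forces the following: whenever $b\in B_q$ has an $E^i_n$-pair below it in $R$, it has one in $B_q$.

The full conditions are dense below $q_0$. Given $q_k$, consider for $b\in P_{q_k}$ and $n<\w$ the dense set of conditions $(u,c)$ that either force that there is no such pair in $R$, or force that a particular pair from $P_u$ is one. By Lemma~\ref{l:P}(3), there is $q_{k+1}\le q_k$ forcing that all the pairs needed for $P_{q_k}$ can be found in $P_{q_{k+1}}$. The union of the sequence $(q_k)$ is full.

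Take a sufficiently strong full $q\in H$ with $\dom q\not\subseteq M$. Consider the set of $b\in B_q$ below which, for some $n$, there is no $E^i_n$-pair in $B_q$. This set belongs to $V[G_\rho]$, and it misses $G_q$ by $(*_i)$ and fullness. By genericity, some $p\in G_q$ has no extension in it. Strengthen $p$ in $G_q$ so that $p\rs M$ forces this. The claim is proved.

Claim~\ref{cl:rich} and Lemma~\ref{l:core} show that $(*_2)$ is false. It remains to derive $(*_{i+1})$ from $(*_i)$ for $i<2$.

For $b\in G$ and $n<\w$, let $A(b,n)$ be the set of $y\in X$ such that for every $k$ there are $b_0,b_1\in R$ with
$$b_i\in G,\qquad b_{1-i}\le b,\qquad E^i_n(b_0,b_1),\qquad b_{1-i}\sqsubseteq\sigma_k(y).$$
By (S2), each $A(b,n)$ is closed.

Any countably many of these sets have a common point. Otherwise there is $u\in H$ with $\bigcap\{A(b,n):b\in G_u,\ n<\w\}=\emptyset$. Choose $(q,p)\in\IG$ as in Claim~\ref{cl:rich}, extending $r_0$ and $(u,\emptyset)$, that forces this and forces the values of the names to be $\sigma(\delta)$ and $\sigma(\tau^j)$. A point attached to $G\cap B$ would belong to that intersection. So $(q,p)$ forces that no point is attached to $G\cap B$, contrary to Lemma~\ref{l:core}.

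Since $X$ is Lindel\"of, there is a point $\tau^i$ belonging to every $A(b,n)$.

We check that $\tau^i\notin M$. Otherwise $\tau^i\ne\delta$, so $\sigma_k(\delta)\cap\sigma_k(\tau^i)=\emptyset$ for some $k$. By the $\aleph_2$-cc, $\sigma(\tau^i)\in V[\IG\cap M]$. Hence $\sigma(\tau^i)\in V[G_{q\rs M}]$ for some $q\in H$. By (c), some $b\in G$ satisfies $b\sqsubseteq\w\setminus\sigma_k(\tau^i)$. By (a), this contradicts $\tau^i\in A(b,0)$.

Choose a name $\dot t^i$ for $\sigma(\tau^i)$. Given $b\in G$ and $n$, take $b_0,b_1$ witnessing $\tau^i\in A(b,n)$ for $k=n$. Then $\pos(b_{1-i},\dot x_l)\subseteq\sigma_n(\tau^i)$ for some $l$. For a sufficiently strong $q\in H$, the left side belongs to $V[G_{q\rs M}]$, and $G_q$ is $B_q$-generic over this model. So we can strengthen $b_i$ in $G$ until it extends $b$ and forces the inclusion. Now $b_{1-i}\sqsubseteq\nec(b_i,\dot t^i_n)$, and hence $E^{i+1}_n(b_0,b_1)$. This proves $(*_{i+1})$.
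\end{proof}

\subsection{Arbitrary spaces}
To pass to the general case we look for a large closed subspace with a shadow. The argument is a forcing version of Arhangel'ski\u{\i}'s closing-off method. It uses the following case of the Engelking--Kar\l owicz theorem \cite{EK}: under $\mathsf{CH}$, for a set $C$ with $|C|\le2^{\aleph_1}$ there are $\aleph_1$ functions $C\to\w_1$ such that every countable partial function from $C$ to $\w_1$ is included in one of them.

\begin{proof}[Proof of Theorem~\ref{t:gap}]
We force with $\IP$. Lemma~\ref{l:P} gives the cardinal arithmetic, and (1) follows from Lemma~\ref{l:shadow} and Theorem~\ref{t:shadow}.

Suppose that $r_0\in\IG$ forces that $X$ is an FLS space on an ordinal $\theta$ with $\w_3\le\theta<\lambda$. By (1), closures of countable subsets of $X$ have size at most $\aleph_1$. By first-countability, so do closures of sets of size $\aleph_1$.

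In $V$ choose a suitable $M$ with $|M|=\aleph_2$ and $M^{\w_1}\subseteq M$, containing $r_0$ and names for $X$ and the neighborhoods $U_k(y)$. Fix $\delta\in\theta\setminus M$. By the $\aleph_2$-cc, every subset of $M$ of size at most $\aleph_1$ in $V[\IG]$ is covered by a member of $M$ of size $\aleph_1$.

The set $X\cap M$ is closed. Indeed, a countable subset of it is covered by some $Z\in M$ with $Z\subseteq\theta$ and $|Z|\le\aleph_1$. By the $\aleph_2$-cc and elementarity, $r_0$ forces $\overline Z$ to be included in a member of $M$ of size $\aleph_1$, and hence in $M$.

For $y\in X\cap M$, call $U_k(y)$ \emph{null} if some condition in $\IG\cap M$ forces $\delta\notin\dot U_k(y)$. Let $Y$ be the set of $y\in X\cap M$ for which no $U_k(y)$ is null. A true inclusion or disjointness between basic neighborhoods of points of $X\cap M$ is forced by a condition in $\IG\cap M$. It follows that $Y$ is closed.

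\smallskip
\emph{Case 1: $|Y|=\aleph_2$.}
For $y\in Y$ and $k<\w$ there is $r_{y,k}\in\IP$ forcing $\delta\in\dot U_k(y)$, with $r_{y,k}\rs M\in\IG$. This is because the conditions that either force $\delta\notin\dot U_k(y)$, or are the restriction to $M$ of a condition forcing the opposite, are dense in $\IP\cap M$.

If $r_{y,k}$ and $r_{z,l}$ agree on their common coordinates outside $M$, then $U_k(y)\cap U_l(z)\ne\emptyset$. Otherwise some $s\in\IG\cap M$ extends both restrictions and forces that these sets are disjoint. By Lemma~\ref{l:P}(1) and (2), the conditions $s$, $r_{y,k}$ and $r_{z,l}$ have a common extension. It forces $\delta$ into both sets, which is absurd.

The domains of the $r_{y,k}$ are covered by a set $C\in V$ of size $\aleph_2$, and each coordinate has $\aleph_1$ possible values. By the Engelking--Kar\l owicz theorem in $V$, the family $\{U_k(y):y\in Y,\ k<\w\}$ is a union of linked families $\mathcal L_\xi$ $(\xi<\w_1)$. For some $\zeta<\w_1$, there are $\aleph_2$ points of $Y$ all of whose basic neighborhoods lie in $\bigcup_{\xi<\zeta}\mathcal L_\xi$. By Lemma~\ref{l:shadow}, the closure of the set of these points has a shadow. This contradicts Theorem~\ref{t:shadow}.

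\smallskip
\emph{Case 2: $|Y|\le\aleph_1$.}
For each $y\in(X\cap M)\setminus Y$ fix a null neighborhood $N_y$. We choose $x_\nu\in X\cap M$ for $\nu<\w_2$ such that, with $Z_\nu=Y\cup\overline{\{x_\mu:\mu<\nu\}}$,
$$x_\nu\notin Z_\nu\qquad\text{and}\qquad x_\nu\notin N_y\ \text{ for all }y\in Z_\nu\setminus Y.$$

At stage $\nu$, the set $Z_\nu\subseteq M$ has size at most $\aleph_1$. Cover it by some $Z\in M$ of size $\aleph_1$. For each $y\in Z_\nu\setminus Y$ choose a triple $(s,y,k)$ such that $N_y=U_k(y)$, $s\in\IG\cap M$ and $s\Vdash\delta\notin\dot U_k(y)$. Cover these triples by a set $\mathcal T\in M$ of size at most $\aleph_1$, all of whose members $(s,y,k)$ satisfy $s\Vdash\delta\notin\dot U_k(y)$. Then $\delta$ witnesses that some $x\in\theta\setminus Z$ satisfies $s\Vdash x\notin\dot U_k(y)$ for all $(s,y,k)\in\mathcal T$. By elementarity there is such an $x$ in $M$. Let this be $x_\nu$.

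The space $Y$ is Lindel\"of and $x_\nu\notin Y$. So $Y$ is covered by countably many basic neighborhoods of its points that omit $x_\nu$. There are at most $\aleph_1$ basic neighborhoods of points of $Y$. Hence, for $\aleph_2$ indices $\nu$, these covers are taken from a single countable family $\{O_n:n<\w\}$ of open sets. For these $\nu$ and for $y\in Y$, put
$$a_\nu=\{n:x_\nu\notin O_n\},\qquad c_y=\{n:y\in O_n\}.$$
Every $c_y$ meets every $a_\nu$. By Proposition~\ref{p:sep}, there is a set $J$ of these indices, of order type $\w_1$, such that each $y\in Y$ has a neighborhood missing $\{x_\nu:\nu\in J\}$. This neighborhood is a finite intersection of sets $O_n$ with $n\in c_y$.

Let $y$ be a complete accumulation point of $\{x_\nu:\nu\in J\}$. Then $y\notin Y$. By first-countability, $y\in Z_\nu$ for some $\nu\in J$. But then $N_y$ omits $x_\mu$ for all $\mu\ge\nu$, so it contains only countably many points of the set. This contradiction proves (2).
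\end{proof}

The last proof needs a point outside a model of size $\aleph_2$, and so it does not apply when $|X|=\aleph_2$. By Theorem~\ref{t:gap}(1), an FLS space of cardinality $\aleph_2<\cc$ in our model would have no separable subspace of cardinality $\aleph_2$. We do not know whether such a space exists.

\begin{question}\label{q:aleph2}
Does $\cc\ge\aleph_2$ imply that there is an FLS space of cardinality $\aleph_2$?
\end{question}

\end{document}
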